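\documentclass[a4paper,12pt,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\V}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eins}{\mathbbm{1}}
\newcommand{\BL}{\mathrm{BL}_1^\circ}
\newcommand{\dBL}{d_{\mathrm{BL}}^\circ}
\newcommand{\tmu}{\widetilde\mu}
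\newcommand{\hT}{\widehat T}
\newcommand{\fin}{\hspace*{\fill}$\Diamond$}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{A necessary and sufficient condition for the functional delta-method for the bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bootstrap consistency passes from an estimator to a plug-in estimator when the functional has a linear quasi-Hadamard derivative. A converse is known for directionally differentiable functionals and Gaussian limit laws. We remove both restrictions. For an arbitrary limit law, a functional preserves bootstrap consistency if and only if, along subsequences and outside null sets, it has an additive quasi-Hadamard derivative. In particular, for a directionally differentiable functional the bootstrap is consistent exactly when the derivative is additive on the support of the limit law. No condition on moments, symmetry or the shape of the support is needed. For functionals defined on a neighborhood of the parameter we also characterize the preservation of almost sure bootstrap consistency. The results are illustrated by Lipschitz functionals and distortion risk functionals.
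\end{abstract}

{\bf Keywords:} Bootstrap; Functional delta-method; Quasi-Hadamard differentiability; Necessary conditions; Non-Gaussian limit; Open-ball $\sigma$-algebra.

\section{Introduction}\label{sec:intro}

Let $\hT_n$ be an estimator of a parameter $\theta$ such that $a_n(\hT_n-\theta)$ converges in distribution to some $\xi$. Let $\hT_n^*$ be a bootstrap version in the sense of \citet{Efron1979}, so that the conditional law of $a_n(\hT_n^*-\hT_n)$ has the same limit. The functional delta-method gives conditions on a map $f$ under which $f(\hT_n^*)$ is in turn a bootstrap version of $f(\hT_n)$. Classically one asks for Hadamard differentiability; see \citet[Section 3.9]{vdVW1996} and \citet[Chapter 12]{Kosorok2008}. \citet[Theorem 3.1]{BZ2016} showed that quasi-Hadamard differentiability suffices, provided the derivative has a linear and measurable extension that is continuous on the tangent space. In \citet{BZ2016b} they obtained almost sure bootstrap consistency from a uniform version of this property.

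Less is known about necessity. For a possibly nonlinear directional derivative $\dot f_\theta$, the results of \citet{Duembgen1993} imply that the bootstrap is consistent if and only if $\dot f_\theta(x+\xi)-\dot f_\theta(x)$ has the law of $\dot f_\theta(\xi)$ for almost every value $x$ of $\xi$. This is an identity between unknown distributions, and it does not reveal which maps satisfy it. \citet[Theorem 3.1]{FS2019} solved it for Gaussian $\xi$ whose support is a linear space: the derivative has to be linear on the support. \citet{CF2019} proved a corresponding negative result for functionals with vanishing first derivative. Converse results of other kinds are due to \citet{GZ1989} and \citet{Mammen1992} for linear statistics and to \citet{Beran1997} for parametric models. To our knowledge, Dümbgen's identity has not been solved for general $\xi$, and the class of maps for which the delta-method for the bootstrap is valid has not been determined.

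In this article we settle both questions. Let $\xi'$ be an independent copy of $\xi$. Theorem \ref{thm:main} shows, with no prior assumption on $f$ and for any separable $\xi$, that $f$ preserves bootstrap consistency if and only if every subsequence of the difference quotients $x\mapsto a_n(f(\theta+x/a_n)-f(\theta))$ has a further subsequence that converges, in the quasi-Hadamard sense and outside a null set, to a map $h$ satisfying
\begin{equation}\label{eq:add}
 h(\xi+\xi')=h(\xi)+h(\xi')\qquad\mbox{almost surely,}
\end{equation}
where the law of $h(\xi)$ does not depend on the subsequence. This condition is strictly weaker than that of \citet{BZ2016}. It can hold for a nonlinear derivative, and it can hold although $f$ has no directional derivative in any nonzero direction. For Lipschitz or directionally differentiable $f$ it is necessary even for the consistency of one given bootstrap scheme. In the latter case it says that $\dot f_\theta$ is additive on the support of $\xi$ (Theorem \ref{thm:qhd}), which extends the theorem of Fang and Santos to all limit laws.

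The reason for \eqref{eq:add} is a symmetry. In the limit, consistency fixes the joint law of $h(\xi)$ and $h(\xi+\xi')$. As $\xi$ and $\xi'$ are exchangeable, it also fixes the joint law of $h(\xi')$ and $h(\xi+\xi')$. These two laws are the same as if \eqref{eq:add} were true, and an identity between indicator functions shows that they force \eqref{eq:add}, however heavy the tails are (Lemma \ref{lem:sum}).

Section \ref{sec:def} contains the definitions and Section \ref{sec:main} the main results. In Section \ref{sec:appl} we apply them to plug-in estimators based on the empirical distribution function. The examples in Section \ref{sec:ex} show that the statements cannot be simplified in several natural ways. The results of Section \ref{sec:main} are proved in Section \ref{sec:proofs}. Appendix \ref{app:sum} contains the lemma just mentioned, and Appendix \ref{app:ball} collects tools for the open-ball $\sigma$-algebra.

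\section{Basic definitions}\label{sec:def}

As in \citet{BZ2016}, a normed space is always equipped with the $\sigma$-algebra generated by its open balls $B_\delta(x)$. We write $\BL$ for the set of measurable real functions on the space in question that are bounded by $1$ and $1$-Lipschitz, and set $\dBL(\lambda,\lambda'):=\sup_{\psi\in\BL}|\int\psi\,d\lambda-\int\psi\,d\lambda'|$. A probability measure is called separable if it is concentrated on a separable measurable set. Weak convergence and convergence in distribution are denoted by $\Rightarrow^\circ$ and $\leadsto^\circ$. All limits will be separable. In this case $\lambda_n\Rightarrow^\circ\lambda$ is equivalent to $\int\psi\,d\lambda_n\to\int\psi\,d\lambda$ for all $\psi\in\BL$, and also to $\dBL(\lambda_n,\lambda)\to0$; see \citet[Theorem A.3]{BZ2016}. On separable spaces these are the usual Borel notions, and we write $\leadsto$.

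Let $\V$ be a vector space, $\bE\subseteq\V$ a subspace with norm $\|\cdot\|$, and $\bE_0\subseteq\bE$ a separable measurable subspace. Fix a probability measure $\mu$ on $\bE$ with $\mu[\bE_0]=1$, regarded also as a Borel measure on $\bE_0$, and let $S\subseteq\bE_0$ be its support. Throughout, $\xi,\xi',\xi''$ are independent $\bE_0$-valued random variables with law $\mu$. Let $\tE$ be a Banach space, not necessarily separable, whose norm is also denoted by $\|\cdot\|$. (A separable normed space can be replaced by its completion.) Let
\[
 f:\V_f\longrightarrow\tE
\]
be any map on a set $\V_f\subseteq\V$. Fix a sequence $(\theta_n)$ in $\V_f$ and positive numbers $a_n\to\infty$ and $b_n$, and put
\[
 \bE_n:=\{x\in\bE:\theta_n+x/a_n\in\V_f\},\qquad
 h_n(x):=b_n\big(f(\theta_n+x/a_n)-f(\theta_n)\big),\quad x\in\bE_n.
\]
The case $\theta_n=\theta$, $b_n=a_n$ will be called the {\em standard setting}. The extra generality costs nothing and is used in Corollary \ref{cor:deg} and Theorem \ref{thm:as}.

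A {\em pair} consists of two probability spaces $(\Omega,{\cal F},\pr)$ and $(\Omega',{\cal F}',\pr')$, which carry the sample and the resampling mechanism, and maps $\hT_n:\Omega\to\V_f$ and $\hT_n^*:\Omega\times\Omega'\to\V_f$, $n\in\N$. We set
\begin{align*}
 \xi_n&:=a_n(\hT_n-\theta_n), & Y_n&:=b_n\big(f(\hT_n)-f(\theta_n)\big),\\
 \xi_n^*&:=a_n(\hT_n^*-\hT_n), & Y_n^*&:=b_n\big(f(\hT_n^*)-f(\hT_n)\big).
\end{align*}
The laws of $\xi_n^*(\omega,\cdot)$ and $Y_n^*(\omega,\cdot)$ under $\pr'$ are denoted by $P_n(\omega,\cdot)$ and $\widetilde P_n(\omega,\cdot)$.

\begin{definition}\label{def:adm}
{\bf (Admissible pair)} A pair is called admissible if the following conditions hold:
\begin{itemize}
 \item[(A1)] $\xi_n$ is an $\bE$-valued random variable, and $\xi_n\leadsto^\circ\xi$.
 \item[(A2)] $\xi_n^*$ is an $\bE$-valued random variable on the product space, and $\dBL(P_n,\mu)\to0$ in outer probability.
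 \item[(A3)] $Y_n$ and $Y_n^*$ are measurable.
\end{itemize}
\end{definition}

For an admissible pair, $\xi_n$ and $\xi_n+\xi_n^*$ take values in $\bE_n$, and
\[
 Y_n=h_n(\xi_n),\qquad Y_n^*=h_n(\xi_n+\xi_n^*)-h_n(\xi_n).
\]

\begin{remark}\label{rem:ff}
By Lemma \ref{lem:prob}, the convergence in (A2) holds whenever $P_n(\omega,\cdot)\Rightarrow^\circ\mu$ for $\pr$-a.e.\ $\omega$. Thus condition (f) in Theorem 3.1 of \citet{BZ2016} implies condition (f') there. This answers the question raised after that theorem.\fin
\end{remark}

\begin{definition}\label{def:cons}
{\bf (Consistency)} Let $\tmu$ be a separable probability measure on $\tE$. An admissible pair is called $\tmu$-consistent if $\law\{Y_n\}\Rightarrow^\circ\tmu$ and $\dBL(\widetilde P_n,\tmu)\to0$ in outer probability. It is called consistent if it is $\tmu$-consistent for some such $\tmu$.
\end{definition}

Recall from \citet[Definition C.3]{BZ2016} that $f$ is {\em quasi-Hadamard differentiable} at $\theta$ tangentially to $\bE_0\langle\bE\rangle$ if there is a continuous map $\dot f_\theta:\bE_0\to\tE$ such that
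\begin{equation}\label{eq:qhd}
 \frac{f(\theta+\varepsilon_kx_k)-f(\theta)}{\varepsilon_k}\longrightarrow\dot f_\theta(x)
\end{equation}
whenever $x\in\bE_0$, $x_k\in\bE$, $\|x_k-x\|\to0$, $0<\varepsilon_k\to0$ and $\theta+\varepsilon_kx_k\in\V_f$. Linearity is not part of this definition, so it includes Hadamard directional differentiability. We relax it by allowing for a subsequence and a null set.

\begin{definition}\label{def:der}
{\bf (Derivative along a subsequence)} Let $N\subseteq\N$ be infinite, and let $\Gamma\subseteq\bE_0$ be a Borel set that almost surely contains $\xi$ and $\xi+\xi'$. A continuous map $h:\Gamma\to\tE$ is called a derivative of $f$ along $N$ if
\[
 h_{n_k}(x_k)\to h(x)\quad\mbox{whenever }x\in\Gamma,\ n_k\in N,\ n_k\to\infty,\ x_k\in\bE_{n_k},\ \|x_k-x\|\to0.
\]
It is called additive if \eqref{eq:add} holds.
\end{definition}

The last definition is modelled on the condition by which \citet{Topsoe1967} characterized the sequences of maps that preserve weak convergence. Put $\osc_n(x,\delta):=\diam h_n(\bE_n\cap B_\delta(x))$, with $\diam\emptyset:=0$. The sets $\{x\in\bE_0:\osc_n(x,\delta)>\varepsilon\}$ are open in $\bE_0$.

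\begin{definition}\label{def:equi}
{\bf (Asymptotic equicontinuity)} The map $f$ is called asymptotically equicontinuous if for $\zeta=\xi$ and for $\zeta=\xi+\xi'$,
\[
 \lim_{\delta\downarrow0}\,\limsup_{n\to\infty}\,\pr[\osc_n(\zeta,\delta)>\varepsilon]=0\quad\mbox{for all }\varepsilon>0.
\]
\end{definition}

\begin{remark}\label{rem:equi}
By the reverse Fatou lemma it suffices that $\lim_{\delta\downarrow0}\limsup_n\osc_n(\zeta,\delta)=0$ almost surely. This is so if $f$ has a derivative along $\N$, additive or not. In the standard setting it is also so if there are $C,r>0$ such that
\begin{equation}\label{eq:lip}
 \|f(\theta+x)-f(\theta+y)\|\le C\|x-y\|\quad\mbox{for all }x,y\in B_r(0)\mbox{ with }\theta+x,\,\theta+y\in\V_f.
\end{equation}
Indeed, then $\osc_n(x,\delta)\le2C\delta$ as soon as $\|x\|+\delta<ra_n$.\fin
\end{remark}

\section{Abstract delta-method for the bootstrap and its converse}\label{sec:main}

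In the following theorem $f$, $\mu$, $(\theta_n)$, $(a_n)$ and $(b_n)$ are fixed, while the pair varies together with its probability spaces.

\begin{theorem}\label{thm:main}
{\bf (Delta-method for the bootstrap and its converse)} Assume that an admissible pair exists. Let $\tmu$ be a separable probability measure on $\tE$, and consider the following conditions:
\begin{itemize}
 \item[(a)] Every admissible pair is $\tmu$-consistent.
 \item[(b)] Some admissible pair is $\tmu$-consistent, and $f$ is asymptotically equicontinuous.
 \item[(c)] Every infinite subset of $\N$ contains an infinite set along which $f$ has an additive derivative $h$ with $\law\{h(\xi)\}=\tmu$.
\end{itemize}
Then the following assertions hold:
\begin{itemize}
 \item[(i)] Conditions (a), (b) and (c) are equivalent.
 \item[(ii)] If $S$ is a linear space, then every additive derivative $h:\Gamma\to\tE$ coincides on $\Gamma\cap S$ with a continuous linear map $L:S\to\tE$. In particular, under (a), (b) or (c) the law $\tmu$ is the image of $\mu$ under such a map.
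\end{itemize}
\end{theorem}

The implication (c)$\Rightarrow$(a) is a delta-method for the bootstrap, and (a)$\Rightarrow$(c) shows that its hypothesis on $f$ is the weakest possible. The implication (b)$\Rightarrow$(c) concerns a single pair. For instance, if the bootstrap of a Lipschitz functional is consistent for one estimator and one resampling scheme, then the functional satisfies (c). For differentiable functionals no subsequences are needed.

\begin{theorem}\label{thm:qhd}
{\bf (Quasi-Hadamard differentiable maps)} In the standard setting let $f$ be quasi-Hadamard differentiable at $\theta$ tangentially to $\bE_0\langle\bE\rangle$, with possibly nonlinear derivative $\dot f_\theta$. Then for every admissible pair the following assertions hold:
\begin{itemize}
 \item[(i)] $a_n(f(\hT_n)-f(\theta))\leadsto^\circ\dot f_\theta(\xi)$.
 \item[(ii)] The pair is consistent if and only if
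 \begin{equation}\label{eq:addS}
  \dot f_\theta(x+y)=\dot f_\theta(x)+\dot f_\theta(y)\qquad\mbox{for all }x,y\in S.
 \end{equation}
 \item[(iii)] If $S$ is a convex cone, for instance a linear space, then \eqref{eq:addS} holds if and only if $\dot f_\theta$ coincides on $S$ with a linear map.
\end{itemize}
\end{theorem}

Assertion (i) is the known delta-method \citep[Theorem C.4]{BZ2016} and is included for completeness. In view of Remark \ref{rem:ff}, the ``if'' part of (ii) contains the bootstrap assertions of Theorem 3.1 in \citet{BZ2016}. It dispenses with the linear extension of $\dot f_\theta$, the separability of $\tE$ and the measurability of $a_n(\hT_n^*-\theta)$. (For linear Hadamard derivatives the extension is also avoided in \citet[Theorem 12.1]{Kosorok2008}.) The ``only if'' part is due to \citet{FS2019} when $\mu$ is Gaussian. Here $\mu$ may be discrete, one-sided or without any finite moment.

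The next result shows that a normalization by a different power of $a_n$ never gives a consistent bootstrap with a nontrivial limit. For $\gamma=2$ and Gaussian $\mu$ this is due to \citet{CF2019}.

\begin{corollary}\label{cor:deg}
Let $\theta_n=\theta$ and $b_n=a_n^\gamma$, where $\gamma>0$ and $\gamma\neq1$. Assume that \eqref{eq:qhd} holds with the denominator $\varepsilon_k$ replaced by $\varepsilon_k^\gamma$ and with a continuous limit $h:\bE_0\to\tE$. If some admissible pair is consistent, then $h=0$ on $S$.
\end{corollary}

Finally we turn to almost sure consistency. \citet[Theorem 2.3]{BZ2016b} derived it from uniform quasi-Hadamard differentiability, that is, from differentiability at moving base points. Up to subsequences and null sets this condition is also necessary. Unlike the results above, the statement requires $\theta$ to be an interior point of the domain.

\begin{theorem}\label{thm:as}
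{\bf (Almost sure bootstrap)} Assume that $\theta+B_r(0)\subseteq\V_f$ for some $r>0$. Let ${\cal S}$ be the set of sequences $(\theta_n)$ in $\V_f\cap(\theta+\bE)$ with $\|\theta_n-\theta\|\to0$, and let $\tmu$ be a separable probability measure on $\tE$. Then the following conditions are equivalent:
\begin{itemize}
 \item[(a)] Whenever a pair is admissible for the constant sequence $\theta$ and satisfies $\|\hT_n(\omega)-\theta\|\to0$ and $P_n(\omega,\cdot)\Rightarrow^\circ\mu$ for $\pr$-a.e.\ $\omega$, we have $\widetilde P_n(\omega,\cdot)\Rightarrow^\circ\tmu$ for $\pr$-a.e.\ $\omega$.
 \item[(b)] Condition (c) of Theorem \ref{thm:main} holds for every $(\theta_n)\in{\cal S}$.
\end{itemize}
\end{theorem}

\section{Application to plug-in estimators of statistical functionals}\label{sec:appl}

We use the framework of \citet[Section 4]{BZ2016}. Let $\phi:\R\to[1,\infty)$ be continuous, non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$. Let $\V$ be the space of bounded c\`adl\`ag functions on $\R$, and let $\bE=\bD_\phi$ consist of those $x\in\V$ that vanish at $\pm\infty$ and satisfy $\|x\|_\phi:=\sup_t|x(t)|\phi(t)<\infty$. Its open-ball $\sigma$-algebra is generated by the coordinate projections \citep[Lemma 4.1]{BZ2016}. We work in the standard setting with $\tE=\R$, where $\theta=F$ is a distribution function, $\hT_n=\widehat F_n$ is the empirical distribution function and $\hT_n^*=\widehat F_n^*$ is a bootstrapped version. We write $B,B'$ for $\xi,\xi'$.

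Any data and any resampling scheme that give an admissible pair may be used. For example, let the data be i.i.d.\ with $\int\phi^2\,dF<\infty$ and use Efron's bootstrap. Then (A1) and (A2) hold with $a_n=\sqrt n$ and an $F$-Brownian bridge $B$, by \citet[Example 4.3, Lemma 5.1, Theorem 5.2]{BZ2016} and Remark \ref{rem:ff}.

The first application involves no differentiability.

\begin{corollary}\label{cor:lip}
Let $(\widehat F_n,\widehat F_n^*)$ be admissible, let $B$ be a centered Gaussian process, and let $f$ satisfy \eqref{eq:lip} for the norm $\|\cdot\|_\phi$. If the pair is consistent, then the limit law of $a_n(f(\widehat F_n)-f(F))$ is centered normal (possibly degenerate), and every other admissible pair is consistent as well.
\end{corollary}

\begin{proof}
By Remark \ref{rem:equi}, condition (b) of Theorem \ref{thm:main} holds, and hence so does (a). For each $\alpha\in\R$ the process $B\cos\alpha+B'\sin\alpha$ has law $\mu$. Thus $x\cos\alpha+y\sin\alpha\in S$ for all $x,y\in S$. Taking $y=x$ and iterating shows that $S$ is closed under multiplication by scalars, and then $\alpha=\pi/4$ shows that it is a linear space. By Theorem \ref{thm:main}(ii) the limit law is that of $L(B)$ for a continuous linear $L$. Since $L(B)\cos\alpha+L(B')\sin\alpha$ has the same law for all $\alpha$, this law is strictly stable with index $2$, that is, centered normal.
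\end{proof}

Now let $g:[0,1]\to[0,1]$ be continuous and concave with $g(0)=0$ and $g(1)=1$. Denote its one-sided derivatives by $g'_-\ge g'_+$. The distortion risk functional
\[
 f_g(G):=\int_{-\infty}^0g(G(t))\,dt-\int_0^\infty\big(1-g(G(t))\big)\,dt
\]
is defined on the set of distribution functions $G$ for which both integrals are finite. \citet[Example 4.6 and Section 5.3]{BZ2016}, building on \citet{KSZ2015}, obtain bootstrap consistency when the set
\[
 J:=\{t\in\R:\ g'_-(F(t))>g'_+(F(t))\}
\]
has Lebesgue measure zero. The exact condition is as follows.

\begin{corollary}\label{cor:risk}
Let $0<F<1$ and $\int_\R g(F(t))/(F(t)\phi(t))\,dt<\infty$, and let $(\widehat F_n,\widehat F_n^*)$ be admissible for $f_g$. Then this pair is consistent if and only if
\[
 \pr[B(t)>0]\;\pr[B(t)<0]=0\qquad\mbox{for Lebesgue-a.e.\ }t\in J.
\]
\end{corollary}

\begin{proof}
Concavity gives $|g(v)-g(u)|\le|v-u|\,g(u)/u$ for $u\in(0,1)$ and $v\in[0,1]$. Moreover $f_g(G)-f_g(F)=\int(g(G)-g(F))\,dt$. By dominated convergence, \eqref{eq:qhd} therefore holds with the continuous derivative
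\[
 \dot f_F(x)=\int\big(g'_+(F)\,x^+-g'_-(F)\,x^-\big)\,dt=\int g'_+(F)\,x\,dt-\int_J(g'_--g'_+)(F)\,x^-\,dt.
\]
Hence
\[
 \dot f_F(x+y)-\dot f_F(x)-\dot f_F(y)=\int_J(g'_--g'_+)(F)\,\big(x^-+y^--(x+y)^-\big)\,dt.
\]
The integrand is nonnegative, and it is positive exactly where $x(t)y(t)<0$. By Tonelli's theorem, the left-hand side vanishes almost surely at $(x,y)=(B,B')$ if and only if $\pr[B(t)B'(t)<0]=0$ for a.e.\ $t\in J$. As $\dot f_F$ is continuous, the former property is \eqref{eq:addS}, and Theorem \ref{thm:qhd} applies.
\end{proof}

For an $F$-Brownian bridge the condition says that $J$ is a null set, so in that case the assumption of Beutner and Z\"ahle is necessary. For the Average Value at Risk, $g(s)=\min\{s/\alpha,1\}$, it then says that the $\alpha$-quantile of $F$ is unique. Corollary \ref{cor:risk} itself does not require $B$ to be Gaussian.

\section{Examples}\label{sec:ex}

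In all examples $\V=\bE=\bE_0$ is finite-dimensional, $\tE=\R$ and $b_n=a_n$.

\begin{example}{\bf (Differentiability is not necessary)}
Let $\bE=\C$ and $\theta=0$, and let $\mu$ be the standard normal law on $\C=\R^2$. Put
\[
 f(z):={\rm Re}\big(z\,e^{i\log\log(1/|z|)}\big)\quad\mbox{for }0<|z|<1/e,
\]
and $f(z):=0$ otherwise. For $z\ne0$, every point of $[-|z|,|z|]$ is a cluster point of $f(\varepsilon z)/\varepsilon$ as $\varepsilon\downarrow0$. So $f$ has no directional derivative in the direction $z$. On the other hand, $\log\log(a_n/|z|)-\log\log a_n\to0$ locally uniformly in $z\neq0$. Along any subsequence on which $e^{i\log\log a_n}$ converges, say to $u$, the map $z\mapsto{\rm Re}(uz)$ is thus an additive derivative, and ${\rm Re}(u\xi)$ is standard normal. By Theorem \ref{thm:main} every admissible pair is consistent. Hence the subsequences in condition (c) cannot be avoided.\fin
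\end{example}

\begin{example}{\bf (A one-sided limit)}
Let the data be i.i.d.\ and uniform on $[0,\theta^{(1)}]\times[0,\theta^{(2)}]$, and let $\hT_n$ be their coordinatewise maximum. Let $\hT_n^*$ be the coordinatewise maximum of $n$ uniform draws from the estimated rectangle. For continuous $f$ this pair is admissible with $a_n=n$. The coordinates of $-\xi$ are independent and exponentially distributed, so $S=(-\infty,0]^2$. For $f(x)=|x^{(1)}-c|$ and $\theta^{(1)}=c$ the derivative $x\mapsto|x^{(1)}|$ is nonlinear but additive on $S$, and the bootstrap is consistent. For $f(x)=\max\{x^{(1)},x^{(2)}\}$ and $\theta^{(1)}=\theta^{(2)}$ the derivative is $f$ itself. It is not additive on $S$, and the bootstrap fails.\fin
\end{example}

\begin{example}{\bf (Additivity cannot be replaced by linearity)}
Let $\bE=\C$ and $\theta=0$, and let $\mu$ be uniform on the set $S$ of third roots of unity. The map $f(z):=\frac12(3|z|-{\rm Re}(z^3)/|z|^2)$, $f(0):=0$, is continuous and positively homogeneous, so it is its own derivative. It equals $1$ on $S$ and $2$ on $S+S=2S\cup(-S)$. Thus every admissible pair is consistent. But no linear map equals $1$ on $S$, because the points of $S$ sum to zero.\fin
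\end{example}

\begin{example}{\bf (Equicontinuity cannot be omitted from condition (b))}
Let $\hT_n$ be the mean of $n$ independent symmetric signs and $\hT_n^*$ its version under Efron's bootstrap, with $\theta=0$ and $a_n=\sqrt n$. For $f(x):=x\eins_\Q(x)$ the pair is consistent, since it only visits rational points. However $\osc_n(x,\delta)\ge|x|$, so conditions (a) and (c) of Theorem \ref{thm:main} fail. In general, a single pair says nothing about the values of $f$ at points it does not visit.\fin
\end{example}

\begin{example}{\bf (Almost sure consistency requires more)}
Let $\mu$ be standard normal, $\theta=0$, and $f(x):=x+x^2\sin(1/x)$ with $f(0):=0$. Since $f'(0)=1$, every admissible pair is $\mu$-consistent. Now take $\theta_n:=1/(2\pi k_n)$ with integers $k_n\to\infty$ such that $k_n^2/a_n\to0$. Then $f'(\theta_n)=0$ and $f''(u)=O(u^{-2})$ as $u\to0$, so that $h_n\to0$ locally uniformly for these base points. Condition (b) of Theorem \ref{thm:as} fails for $\tmu=\mu$. Hence the conclusion of Theorem 3.1(ii) in \citet{BZ2016} cannot be strengthened to almost sure consistency.\fin
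\end{example}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preliminaries}

Consider an admissible pair. On $\Omega\times\Omega'\times\Omega'$ with the product measure, let $\xi_n^{*1}$ and $\xi_n^{*2}$ be the copies of $\xi_n^*$ that use the second and the third coordinate, respectively. The use of two replicates goes back to \citet{Hoeffding1952}; see \citet{BK2019} for the bootstrap. For $\psi_0,\psi_1,\psi_2\in\BL$, Fubini's theorem, (A1) and (A2) give
\begin{equation}\label{eq:prod}
 \ex\big[\psi_0(\xi_n)\psi_1(\xi_n^{*1})\psi_2(\xi_n^{*2})\big]
 =\ex\Big[\psi_0(\xi_n)\int\psi_1\,dP_n\int\psi_2\,dP_n\Big]\longrightarrow\prod_{j=0}^2\int\psi_j\,d\mu.
\end{equation}
In particular, each component of $w_n:=(\xi_n,\xi_n^{*1},\xi_n^{*2})$ converges in distribution to $\xi$. Let $\eta_n$ be the $\bE_0^3$-valued random variable obtained by applying the map $\pi_n$ of Lemma \ref{lem:disc} to each component. By that lemma $\|w_n-\eta_n\|\to0$ in probability, where products carry the maximum norm. So \eqref{eq:prod} remains true with $\eta_n$ in place of $w_n$. Products of bounded Lipschitz functions determine weak convergence on a product of separable metric spaces \citep[Corollary 1.4.5]{vdVW1996}. With Lemma \ref{lem:disc}(i) we obtain
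\begin{equation}\label{eq:joint}
 \eta_n\leadsto(\xi,\xi',\xi'')\quad\mbox{in }\bE_0^3,\qquad\|w_n-\eta_n\|\to0\quad\mbox{in probability}.
\end{equation}

Let $\Sigma$ be the closure of $S\cup(S+S)$ in $\bE_0$. It almost surely contains $\xi$ and $\xi+\xi'$.

\begin{lemma}\label{lem:reach}
Consider an admissible pair and an open set $U\subseteq\bE$ that meets $\Sigma$. There are $c>0$ and events $A_n\subseteq\Omega\times\Omega'$, of probability at least $c$ for large $n$, on which $\xi_n\in U$ or $\xi_n+\xi_n^*\in U$. In particular $U\cap\bE_n\ne\emptyset$ for large $n$, and so $\dist(z,\bE_n)\to0$ for every $z\in\Sigma$.
\end{lemma}

\begin{proof}
There are $x,y\in S$ and $\delta\in(0,1)$ such that $U$ contains $B_\delta(x)$ or $B_{2\delta}(x+y)$. Let $A_n:=\{\xi_n\in B_\delta(x),\,\xi_n^*\in B_\delta(y)\}$, and apply \eqref{eq:prod} to $\psi_0:=(\delta-\|\cdot-x\|)^+$, $\psi_1:=(\delta-\|\cdot-y\|)^+$ and $\psi_2:=1$. The limit is positive because $x,y\in S$.
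\end{proof}

The next proposition is the core of the argument. Criterion \eqref{eq:crit} in its proof is the one of \citet{Duembgen1993}.

\begin{proposition}\label{prop:core}
Let $h:\Gamma\to\tE$ be a derivative of $f$ along $N$. With all limits taken along $N$, the following assertions hold:
\begin{itemize}
 \item[(i)] If $\zeta_n$ takes values in $\bE_n$, both $\zeta_n$ and $h_n(\zeta_n)$ are measurable, and $\zeta_n\leadsto^\circ\xi$, then $h_n(\zeta_n)\leadsto^\circ h(\xi)$.
 \item[(ii)] An admissible pair is $\tmu$-consistent along $N$ if and only if $h$ is additive and $\law\{h(\xi)\}=\tmu$.
\end{itemize}
\end{proposition}

\begin{proof}
(i): For $\psi\in\BL$ apply Lemma \ref{lem:cmt} with $m=1$ to the maps $\psi\circ h_n$ and $\psi\circ h$ and the variables $\zeta_n$ and $\pi_n(\zeta_n)$. Its assumptions hold by Lemma \ref{lem:disc}(ii) and Definition \ref{def:der}.

(ii): By (i), $\law\{Y_n\}\Rightarrow^\circ\tmu$ holds if and only if $\law\{h(\xi)\}=\tmu$. So assume this equality, and put
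\[
 Z:=h(\xi),\qquad Z':=h(\xi'),\qquad G:=h(\xi+\xi').
\]
As $h$ is continuous, these are Borel random variables in a closed separable subspace of $\tE$. Fix $\psi\in\BL$ and let $c:=\ex[\psi(Z')]=\int\psi\,d\tmu$. On the set of all $(x,y,z)\in\bE^3$ with $x,\,x+y,\,x+z\in\bE_n$ define
\[
 k_n(x,y,z):=\big\{\psi\big(h_n(x+y)-h_n(x)\big)-c\big\}\big\{\psi\big(h_n(x+z)-h_n(x)\big)-c\big\}.
\]
Define $k$ in the same way, with $h$ and $\Gamma$ in place of $h_n$ and $\bE_n$. Then $k_n(w_n)$ is measurable by (A3), and $(\xi,\xi',\xi'')$ almost surely lies in the domain of $k$. By \eqref{eq:joint} and Lemma \ref{lem:cmt} we get $k_n(w_n)\leadsto k(\xi,\xi',\xi'')$. These variables are uniformly bounded, so Fubini's theorem yields
\[
 \ex\Big[\Big(\int\psi\,d\widetilde P_n-c\Big)^2\Big]=\ex[k_n(w_n)]\longrightarrow\ex[k(\xi,\xi',\xi'')]=\ex\Big[\big(\ex[\psi(G-Z)\,|\,\xi]-c\big)^2\Big].
\]
By Lemma \ref{lem:prob}, the pair is therefore $\tmu$-consistent along $N$ if and only if $\ex[\psi(G-Z)\,|\,\xi]=\ex[\psi(Z')]$ almost surely for each $\psi\in\BL$. In view of Lemma \ref{lem:disc}(i) and the independence of $\xi$ and $Z'$, this means that
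\begin{equation}\label{eq:crit}
 \law\{(\xi,\,G-Z)\}=\law\{(\xi,\,Z')\}.
\end{equation}
If $h$ is additive, then \eqref{eq:crit} is obvious. Conversely, \eqref{eq:crit} implies that $(Z,G)$ has the law of $(Z,Z+Z')$. Interchanging $\xi$ and $\xi'$ preserves their joint law, leaves $G$ unchanged and interchanges $Z$ and $Z'$. Hence $(Z',G)$ has the law of $(Z',Z+Z')$. Lemma \ref{lem:sum} now gives $G=Z+Z'$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

(i), (c)$\Rightarrow$(a): Take an admissible pair. By Proposition \ref{prop:core}(ii), every infinite subset of $\N$ contains an infinite set along which the pair is $\tmu$-consistent. Since $\tmu$-consistency asks for certain real sequences to tend to zero, it holds along $\N$.

\medskip
(i), (b)$\Rightarrow$(c): Fix a $\tmu$-consistent pair and an infinite subset of $\N$. By Proposition \ref{prop:core}(ii) it suffices to find a derivative along an infinite part of this subset. We use an argument of Arzel\`a--Ascoli type. Let ${\cal U}$ be the family of open balls in $\bE$ with rational radius and center in a fixed countable dense subset of $\Sigma$.

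Let $U\in{\cal U}$, and take $c$ and $A_n$ from Lemma \ref{lem:reach}. Consistency implies that the laws of $Y_n$ and the unconditional laws of $Y_n^*$ converge to $\tmu$. By Lemma \ref{lem:disc}(iii) there are a compact set $K\subseteq\tE$ and numbers $r_n\to0$ such that, for large $n$, each of the events $\{\dist(Y_n,K)>r_n\}$ and $\{\dist(Y_n^*,K)>r_n\}$ has probability at most $c/3$. So some point of $A_n$ lies in neither event. Recall that $h_n(\xi_n)=Y_n$ and $h_n(\xi_n+\xi_n^*)=Y_n+Y_n^*$. Thus for large $n$ there is a point $p_{n,U}\in U\cap\bE_n$ such that $h_n(p_{n,U})$ is within distance $2r_n$ of the compact set $K\cup(K+K)$. By a diagonal argument the given subset contains an infinite set $N$ along which, for every $U\in{\cal U}$,
\[
 h_n(p_{n,U})\to y_U\in\tE\qquad\mbox{and}\qquad\diam h_n(U\cap\bE_n)\to d_U\in[0,\infty].
\]

For $x\in\Sigma$ put $d(x):=\inf\{d_U:x\in U\in{\cal U}\}$. The function $d$ is upper semicontinuous, so $\Gamma:=\{x\in\Sigma:d(x)=0\}$ is a Borel set. For each $x\in\Sigma$ and $\delta>0$ there is some $U\in{\cal U}$ with $x\in U\subseteq B_\delta(x)$. Hence $d(x)>\varepsilon$ implies $\osc_n(x,\delta)>\varepsilon$ for all large $n\in N$. For $\zeta=\xi$ and $\zeta=\xi+\xi'$, Fatou's lemma gives
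\[
 \pr[d(\zeta)>\varepsilon]\le\limsup_{n\to\infty}\pr[\osc_n(\zeta,\delta)>\varepsilon].
\]
Letting $\delta\downarrow0$ and then $\varepsilon\downarrow0$, we see that $\zeta\in\Gamma$ almost surely.

Let $x\in\Gamma$. If $U,U'\in{\cal U}$ contain $x$, then $U\cap U'$ meets $\bE_n$ for large $n$ by Lemma \ref{lem:reach}, and therefore $\|y_U-y_{U'}\|\le d_U+d_{U'}$. Since $\tE$ is complete and $d(x)=0$, there is a point $h(x)\in\tE$ with $\|y_U-h(x)\|\le d_U$ for all $U\in{\cal U}$ containing $x$. For such $U$ it follows that
\[
 \sup_{x'\in U\cap\Gamma}\|h(x')-h(x)\|\le2d_U,\qquad
 \limsup_{n\in N}\,\sup_{x'\in U\cap\bE_n}\|h_n(x')-h(x)\|\le2d_U.
\]
As $d_U$ can be made arbitrarily small, $h$ is continuous and is a derivative along $N$.

\medskip
(i), (a)$\Rightarrow$(b): We have to prove asymptotic equicontinuity, and we do so by testing (a) on suitable pairs. Let $\lambda$ be the law of $\xi$ or of $\xi+\xi'$. A {\em $\lambda$-selection} is a sequence of maps $u_n:\bE_0\to\bE_n$, each taking countably many values on Borel sets, such that $\|u_n(x)-x\|\to0$ in $\lambda$-probability.

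Selections exist. Indeed, the open sets $\{x\in\bE_0:\|p-x\|<\dist(x,\bE_n)+1/n\}$, $p\in\bE_n$, cover the separable space $\bE_0$. Enumerate a countable subcover, and let $s_n(x)$ be the point $p$ belonging to the first set that contains $x$. By Lemma \ref{lem:reach}, $(s_n)$ is a selection for both laws.

Take $\Omega=\Omega'=\bE_0$ with the measure $\mu$, and let $\xi,\xi'$ be the coordinates. If $(u_n)$ is a selection for the law of $\xi$ and $(v_n)$ is one for the law of $\xi+\xi'$, then
\begin{equation}\label{eq:pair}
 \hT_n:=\theta_n+u_n(\xi)/a_n,\qquad\hT_n^*:=\theta_n+v_n(\xi+\xi')/a_n
\end{equation}
is an admissible pair. To see this, note that $\xi_n,\xi_n^*,Y_n,Y_n^*$ take countably many values on measurable sets, and that $\xi_n\to\xi$ and $\xi_n^*\to\xi'$ in probability. The last convergence gives $\int\psi\,dP_n\to\int\psi\,d\mu$ in $L^1$ for $\psi\in\BL$, and Lemma \ref{lem:prob} yields (A2).

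Now let $\zeta=\xi$ and $R_n:=0$, or let $\zeta=\xi+\xi'$ and $R_n:=h_n(s_n(\xi))$. Let $\lambda:=\law\{\zeta\}$. We apply (a) to \eqref{eq:pair}, using $Y_n$ in the first case and the unconditional law of $Y_n^*$ in the second. This gives
\begin{equation}\label{eq:sel}
 \law\{h_n(u_n(\zeta))-R_n\}\Rightarrow^\circ\tmu\qquad\mbox{for every $\lambda$-selection }(u_n).
\end{equation}

Suppose that the condition of Definition \ref{def:equi} fails for $\zeta$. Then there are $\varepsilon>0$ and $n_1<n_2<\cdots$ such that the sets $O_k:=\{x\in\bE_0:\osc_{n_k}(x,1/k)>\varepsilon\}$ satisfy $\lambda[O_k]>\varepsilon$. The set $O_k$ is the union of the open sets $\bE_0\cap B_{1/k}(p)\cap B_{1/k}(q)$ over all $p,q\in\bE_{n_k}$ with $\|h_{n_k}(p)-h_{n_k}(q)\|>\varepsilon$. Using a countable subcover as before, we can modify $s_{n_k}$ on $O_k$ in two ways and obtain $\lambda$-selections $(p_n)$ and $(q_n)$ with $\|h_{n_k}(p_{n_k}(x))-h_{n_k}(q_{n_k}(x))\|>\varepsilon$ for $x\in O_k$. The variables
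\[
 U_n:=h_n(p_n(\zeta))-R_n,\qquad V_n:=h_n(q_n(\zeta))-R_n
\]
then satisfy $\pr[\|U_{n_k}-V_{n_k}\|>\varepsilon]>\varepsilon$. Let $\tE_0$ be a closed separable subspace that carries $\tmu$ and contains the countably many values of all $U_n$ and $V_n$. By \eqref{eq:sel} and Lemma \ref{lem:disc}(i), the laws of $U_n$ and $V_n$ converge weakly to $\tmu$ in $\tE_0$. So $(U_{n_k},V_{n_k})$ is tight, and a subsequence converges in distribution to some $(U,V)$ with $\pr[\|U-V\|\ge\varepsilon]\ge\varepsilon$.

Let $\ell$ be a continuous linear functional on $\tE$. Put $u_n(x):=p_n(x)$ if $\ell(h_n(p_n(x)))\ge\ell(h_n(q_n(x)))$, and $u_n(x):=q_n(x)$ otherwise. This is again a $\lambda$-selection. The $\tE_0$-valued variable $W_n:=h_n(u_n(\zeta))-R_n$ satisfies $\ell(W_n)=\max\{\ell(U_n),\ell(V_n)\}$, and its law also converges to $\tmu$ by \eqref{eq:sel}. With $\tau:=\arctan\circ\,\ell$ we get
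\[
 \ex|\tau(U_n)-\tau(V_n)|=2\,\ex[\tau(W_n)]-\ex[\tau(U_n)]-\ex[\tau(V_n)]\longrightarrow0.
\]
Hence $\ell(U)=\ell(V)$ almost surely. Countably many such functionals separate the points of $\tE_0$, so $U=V$ almost surely. This is a contradiction.

\medskip
(ii): Let $S$ be a linear space and $h:\Gamma\to\tE$ an additive derivative. The set $\Gamma':=\Gamma\cap S$ has full $\mu$-measure and is therefore dense in $S$. Likewise
\[
 H:=\{(x,y)\in\Gamma'\times\Gamma':\ x+y\in\Gamma',\ h(x+y)=h(x)+h(y)\}
\]
is dense in $S\times S$. We claim that $h$ is uniformly continuous on $\Gamma'$. Fix $x_0\in\Gamma'$ and $\varepsilon>0$, and choose $\delta>0$ such that $\|h-h(x_0)\|\le\varepsilon$ on $\Gamma'\cap B_{2\delta}(x_0)$. Let $y,y'\in\Gamma'$ with $\|y-y'\|<\delta$, and pick $z\in\Gamma'\cap B_\delta(x_0+y)$. Then $z-y$ and $z-y'$ lie in $S\cap B_{2\delta}(x_0)$. Choose $(x_k,y_k)\in H$ converging to $(z-y,y)$. By continuity at $z$ and $y$,
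\[
 h(x_k)=h(x_k+y_k)-h(y_k)\longrightarrow h(z)-h(y),
\]
so that $\|h(z)-h(y)-h(x_0)\|\le\varepsilon$. The same holds for $y'$, and thus $\|h(y)-h(y')\|\le2\varepsilon$. This proves the claim. Consequently $h|_{\Gamma'}$ has a continuous extension $L:S\to\tE$. It is additive because $H$ is dense, and a continuous additive map is linear.\qed

\subsection{Proofs of Theorem \ref{thm:qhd} and Corollary \ref{cor:deg}}

In the situation of Theorem \ref{thm:qhd}, $\dot f_\theta$ is a derivative along $\N$ with $\Gamma=\bE_0$. The set of all $(x,y)\in\bE_0^2$ with $\dot f_\theta(x+y)=\dot f_\theta(x)+\dot f_\theta(y)$ is closed. So it has full $\mu\otimes\mu$-measure if and only if it contains the support $S\times S$. Assertions (i) and (ii) thus follow from Proposition \ref{prop:core}. For (iii), let $S$ be a convex cone. Under \eqref{eq:addS} the map $\dot f_\theta$ is homogeneous on $S$ for positive rational factors, and by continuity for all positive factors. Then $L(x-y):=\dot f_\theta(x)-\dot f_\theta(y)$, $x,y\in S$, is well defined and linear on $S-S$, and it extends $\dot f_\theta|_S$. The converse is clear since $S+S\subseteq S$.

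In the situation of Corollary \ref{cor:deg}, the same argument shows that consistency implies $h(x+y)=h(x)+h(y)$ for all $x,y\in S$. Let $x\in S$. By Lemma \ref{lem:reach} there are $x_n\in\bE_n$ with $x_n\to x$. Writing $x_n/a_n=(2x_n)/(2a_n)$ and using the assumption with $\varepsilon_n=1/a_n$ and with $\varepsilon_n=1/(2a_n)$, we find $h(2x)=2^\gamma h(x)$. Since also $h(2x)=2h(x)$, we get $h(x)=0$.\qed

\subsection{Proof of Theorem \ref{thm:as}}

(b)$\Rightarrow$(a): Fix $\omega$ such that $\|\hT_n(\omega)-\theta\|\to0$ and $P_n(\omega,\cdot)\Rightarrow^\circ\mu$. For the base points $\theta_n:=\hT_n(\omega)$ and $\zeta_n:=\xi_n^*(\omega,\cdot)$ we have $(\theta_n)\in{\cal S}$ and $h_n(\zeta_n)=Y_n^*(\omega,\cdot)$. By (b) and Proposition \ref{prop:core}(i), every subsequence of $(\widetilde P_n(\omega,\cdot))$ has a further subsequence that converges to $\tmu$.

\medskip
(a)$\Rightarrow$(b): For $(\theta_n)\in{\cal S}$ and $x\in\bE_0$ put $u_n(x):=\pi_n(x)$ if $\pi_n(x)\in\bE_n$, and $u_n(x):=0$ otherwise. Since $\theta+B_r(0)\subseteq\V_f$, we have $u_n(x)\to x$ for every $x\in\bE_0$. So \eqref{eq:pair} with $v_n:=u_n$ is admissible for $(\theta_n)$, and it satisfies $\|\hT_n(\omega)-\theta\|\to0$ and $P_n(\omega,\cdot)\Rightarrow^\circ\mu$ for every $\omega$. We call it the reference pair for $(\theta_n)$. Next we show:
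\begin{itemize}
 \item[$(*)$] Let $(\theta_n)\in{\cal S}$ and let $N\subseteq\N$ be infinite. If $\zeta_n$, $n\in N$, are as in Proposition \ref{prop:core}(i), then $\law\{h_n(\zeta_n)\}\Rightarrow^\circ\tmu$ along $N$.
\end{itemize}
Otherwise there are $\varepsilon>0$ and $n_1<n_2<\cdots$ in $N$ with $\dBL(\law\{h_{n_k}(\zeta_{n_k})\},\tmu)\ge\varepsilon$. Take the reference pair for the constant sequence $\theta$. Enlarge $\Omega$ by a factor carrying independent events $A_k$ of probability $1/k$, and enlarge $\Omega'$ by a factor carrying the $\zeta_n$. On $A_k$ redefine
\[
 \hT_{n_k}:=\theta_{n_k},\qquad\hT_{n_k}^*:=\theta_{n_k}+\zeta_{n_k}/a_{n_k}.
\]
The new pair satisfies (A1) for the constant sequence $\theta$ because $\pr[A_k]\to0$. It satisfies (A3), and we still have $\|\hT_n(\omega)-\theta\|\to0$ and $P_n(\omega,\cdot)\Rightarrow^\circ\mu$ for every $\omega$. So (a) applies to it. But $\widetilde P_{n_k}(\omega,\cdot)=\law\{h_{n_k}(\zeta_{n_k})\}$ for $\omega\in A_k$, and almost surely infinitely many $A_k$ occur by the Borel--Cantelli lemma. This contradiction proves $(*)$.

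Now let $(\theta_n)\in{\cal S}$ and take any pair that is admissible for $(\theta_n)$. By $(*)$ we have $\law\{Y_n\}\Rightarrow^\circ\tmu$. Both $\|\xi_n\|/a_n$ and $\dBL(P_n,\mu)$ tend to zero in outer probability. By the Borel--Cantelli lemma, every infinite subset of $\N$ contains an infinite set $N$ along which both tend to zero for a.e.\ $\omega$. For such $\omega$ apply $(*)$ to the variables $\xi_n^*(\omega,\cdot)$ and the base points $\hT_n(\omega)$, $n\in N$, taking the base point $\theta$ for $n\notin N$. This gives $\widetilde P_n(\omega,\cdot)\Rightarrow^\circ\tmu$ along $N$. Hence $\int\psi\,d\widetilde P_n\to\int\psi\,d\tmu$ in probability for every $\psi\in\BL$, and the pair is $\tmu$-consistent by Lemma \ref{lem:prob}. Thus condition (a) of Theorem \ref{thm:main} holds for $(\theta_n)$. Since the reference pair is admissible, condition (c) of that theorem follows.\qed

\appendix

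\section{Sums are determined by two-dimensional marginals}\label{app:sum}

For square integrable real variables the following lemma is obtained by expanding $\ex[(G-Z-Z')^2]$; this argument appears in \citet[Section 2.2]{GKZ2020}. To avoid moments we replace the square by the indicator function of a triangle. The identity used below is the planar case of the signed decomposition of a simplex into cones; cf.\ \citet{Lawrence1991}.

\begin{lemma}\label{lem:sum}
Let $Z,Z',G$ be random variables in a separable normed space such that
\[
 \law\{(Z,G)\}=\law\{(Z,Z+Z')\}\quad\mbox{and}\quad\law\{(Z',G)\}=\law\{(Z',Z+Z')\}.
\]
Then $G=Z+Z'$ almost surely.
\end{lemma}

\begin{proof}
Countably many continuous linear functionals separate points, so we may assume that the variables are real. For $s,t\in\R$ we have the pointwise identity
\begin{multline*}
 \big(\eins_{\{Z\le s\}}+\eins_{\{Z'\le t\}}-1\big)\big(\eins_{\{G>s+t\}}-\eins_{\{Z+Z'>s+t\}}\big)\\
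 =\eins_{\{Z\le s,\,Z'\le t,\,G>s+t\}}+\eins_{\{Z>s,\,Z'>t,\,G\le s+t\}}.
\end{multline*}
Indeed, the first factor is $1$ if $Z\le s$ and $Z'\le t$, in which case $Z+Z'\le s+t$. It is $-1$ if $Z>s$ and $Z'>t$, in which case $Z+Z'>s+t$. In all other cases it is $0$. By assumption, the product of the second factor with each of the three terms of the first factor has expectation zero. So both events on the right-hand side are null sets. Their union over $s,t\in\Q$ is $\{G\ne Z+Z'\}$.
\end{proof}

\section{Auxiliary results for the open-ball $\sigma$-algebra}\label{app:ball}

Let $\bM$ be a normed space and $\bM_0$ a separable measurable subspace with dense sequence $(e_i)$. Let $\lambda$ be a probability measure on $\bM$ with $\lambda[\bM_0]=1$. The function $\dist(x,\bM_0)=\inf_i\|x-e_i\|$ is measurable. In particular every closed separable subspace is measurable and can serve as $\bM_0$.

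The first lemma rests on the partition of unity argument by which $\dBL$ is usually shown to metrize weak convergence; cf.\ \citet[Example IV.3.22]{Pollard1984}.

\begin{lemma}\label{lem:prob}
Let $Q_n$ be probability kernels from $(\Omega,{\cal F})$ to $\bM$. Then $\dBL(Q_n,\lambda)\to0$ in outer probability if and only if $\int\psi\,dQ_n\to\int\psi\,d\lambda$ in probability for every $\psi\in\BL$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency let $\varepsilon>0$, and choose $k$ such that the union of $B_\varepsilon(e_1),\ldots,B_\varepsilon(e_k)$ has $\lambda$-measure at least $1-\varepsilon$. Put
\[
 \rho_i:=\min\{1,(2-\|\cdot-e_i\|/\varepsilon)^+\},\qquad\chi_i:=\rho_i\prod_{j<i}(1-\rho_j),\qquad\chi_0:=\prod_{j\le k}(1-\rho_j).
\]
The functions $\chi_0,\ldots,\chi_k$ are nonnegative multiples of elements of $\BL$, are nonnegative and sum to $1$. Moreover $\int\chi_0\,d\lambda\le\varepsilon$, and $\chi_i$ vanishes outside $B_{2\varepsilon}(e_i)$ for $i\ge1$. So $|\psi-\sum_{i=1}^k\psi(e_i)\chi_i|\le2\varepsilon+\chi_0$ for all $\psi\in\BL$, and therefore
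\[
 \dBL(Q_n,\lambda)\le6\varepsilon+2\sum_{i=1}^k\Big|\int\chi_i\,dQ_n-\int\chi_i\,d\lambda\Big|.
\]
The sum is measurable and tends to zero in probability.
\end{proof}

Let $\pi_n(x)$ be the first $e_i$ with $\|x-e_i\|<\dist(x,\bM_0)+1/n$. The map $\pi_n:\bM\to\bM_0$ takes countably many values on measurable sets, and $x\mapsto\|x-\pi_n(x)\|$ is measurable.

\begin{lemma}\label{lem:disc}
Let $\zeta_n$ be $\bM$-valued random variables with $\law\{\zeta_n\}\Rightarrow^\circ\lambda$. Then:
\begin{itemize}
 \item[(i)] Every $1$-Lipschitz function $\psi:\bM_0\to[-1,1]$ extends to an element of $\BL$.
 \item[(ii)] $\|\zeta_n-\pi_n(\zeta_n)\|\to0$ in probability, and $\law\{\pi_n(\zeta_n)\}\to\lambda$ weakly in $\bM_0$.
 \item[(iii)] If $\bM_0$ is complete, then for every $\varepsilon>0$ there are a compact set $K$ and numbers $r_n\to0$ such that $\pr[\dist(\zeta_n,K)>r_n]\le\varepsilon$ for large $n$.
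\end{itemize}
\end{lemma}

\begin{proof}
(i): Take $x\mapsto\min\{1,\inf_i(\psi(e_i)+\|x-e_i\|)\}$.

(ii): The function $\min\{1,\dist(\cdot,\bM_0)\}$ belongs to $\BL$ and has $\lambda$-integral zero, which gives the first claim. It follows that $\ex[\psi(\pi_n(\zeta_n))]\to\int\psi\,d\lambda$ for all $\psi\in\BL$, and (i) gives the second claim.

(iii): By (ii) and Prohorov's theorem there is a compact $K$ with $\pr[\pi_n(\zeta_n)\notin K]\le\varepsilon/2$ for all $n$. Choose $r_n\to0$ so slowly that $\pr[\|\zeta_n-\pi_n(\zeta_n)\|>r_n]\to0$.
\end{proof}

The last lemma is a variant of the extended Continuous Mapping theorem; cf.\ \citet[Theorem 1.11.1]{vdVW1996} and \citet[Theorem C.1]{BZ2016}.

\begin{lemma}\label{lem:cmt}
Let $m\in\N$, $D_n\subseteq\bM^m$ and $k_n:D_n\to\R$, and let $k:\Delta\to\R$ be a Borel map on a Borel set $\Delta\subseteq\bM_0^m$. Let $w_n$ be maps from a probability space to $D_n$ such that $k_n(w_n)$ is measurable, and let $\eta_n,\eta$ be $\bM_0^m$-valued random variables. Assume that the following conditions hold:
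\begin{itemize}
 \item[(a)] $\eta_n\leadsto\eta$ and $\pr[\eta\in\Delta]=1$.
 \item[(b)] $\|w_n-\eta_n\|$ is measurable and tends to zero in probability.
 \item[(c)] $k_{n_j}(v_j)\to k(v)$ whenever $n_j\to\infty$, $v_j\in D_{n_j}$ and $v_j\to v\in\Delta$.
\end{itemize}
Then $k_n(w_n)\leadsto k(\eta)$.
\end{lemma}

\begin{proof}
Let $A\subseteq\R$ be closed. Let $C_j$ be the closure in $\bM_0^m$ of the set of points at distance less than $1/j$ from $\bigcup_{n\ge j}k_n^{-1}(A)$. For $n\ge j$,
\[
 \pr[k_n(w_n)\in A]\le\pr[\eta_n\in C_j]+\pr[\|w_n-\eta_n\|\ge1/j].
\]
By (a), (b) and the Portmanteau theorem, $\limsup_n\pr[k_n(w_n)\in A]\le\pr[\eta\in C_j]$. The sets $C_j$ decrease, and (c) gives $\Delta\cap\bigcap_jC_j\subseteq k^{-1}(A)$. Hence $\limsup_n\pr[k_n(w_n)\in A]\le\pr[k(\eta)\in A]$, and the Portmanteau theorem completes the proof.
\end{proof}

\end{document}
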